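\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tc}{{\sf TC}}

\begin{document}

\title[Parametrised motion planning among obstacles]{An elementary computation of the parametrised topological complexity of motion among obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of a theorem of Cohen, Farber and Weinberger: the parametrised topological complexity of moving $n$ robots among $m$ point obstacles in a Euclidean space of odd dimension $k\ge3$ is $2n+m-1$. The lower bound is a two-line calculation on a product of spheres. The upper bound is attained by motions consisting of five straight segments. Nothing about the cohomology ring or the homotopy type of configuration spaces is needed.
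\end{abstract}

\keywords{parametrised topological complexity, collision-free motion planning, configuration spaces}
\subjclass[2020]{55M30, 55R80, 70Q05}

\maketitle

\section{Introduction}

A motion planning algorithm tells a mechanical system how to travel between any two of its states. Its answer can rarely depend continuously on these states, and Farber's topological complexity \cite{Fa03} measures how many continuous rules are required. Cohen, Farber and Weinberger \cite{CFW} extended this invariant to algorithms whose input also describes the environment. Their main result concerns a team of robots which is told the positions of the obstacles together with its task.

\begin{theorem}[{\cite[Theorems 1.1 and 9.1]{CFW}}]\label{thm:intro}
In $\R^3$, and more generally in $\R^k$ with $k\ge3$ odd, collision-free motion of $n\ge1$ robots among $m\ge2$ point obstacles in variable positions has parametrised topological complexity $2n+m-1$.
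\end{theorem}

Most of the work in \cite{CFW} goes into the lower bound, where a certain cup product must be shown to be nonzero. An additive basis for the cohomology of the space of inputs is obtained from the Leray--Hirsch theorem and the known cohomology of configuration spaces. The product is rewritten in this basis by an inductive identity, and one monomial is shown to survive all cancellations. The later treatments of even dimensions \cite{CFW2} and of sequential problems \cite{FP1}, \cite{DPS} rely on the same algebra. The upper bound of \cite{CFW} comes from Schwarz's estimate \cite{Sch} in terms of connectivity and homotopical dimension. Farber and Weinberger \cite{FW} later realised it by an algorithm which partitions the inputs according to the order of their projections to a line and swaps neighbouring points one pair at a time.

In this paper we prove Theorem \ref{thm:intro} from the definition. For the lower bound we put one robot at the origin and let all the other points of the input, \emph{including the obstacles}, run over concentric spheres. On this family every factor of the cup product of \cite{CFW} becomes a difference of two generators of the cohomology of a product of spheres, and the product is visibly nonzero. For the upper bound we shift the robots to different heights and lead them horizontally away from the obstacles. We try $2n+m$ sizes of shift. One of them always works, because a graph with as many edges as vertices contains a cycle.

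Several ingredients have precedents. Products of spheres formed by orbiting points are the classical ``planetary systems'' associated with F.~Cohen; see Sinha \cite{Sin}. The closest earlier lower bound in spirit is due to Grant \cite{Gr}, who treats the planar problem by passing to subgroups of pure braid groups; that method depends on asphericity, which fails for $k\ge3$. Measuring heights along a line and separating the robots by multiples of a small vector are familiar devices, see \cite{Fa17}, \cite{FW}, \cite{FP2}. What appears to be new is the use of the robot-centred family \eqref{eq:f} and of the open cover \eqref{eq:U}.

The only results we quote are the homotopy invariance of cohomology, the cup product of classes relative to open subsets, and the cohomology ring of a product of spheres \cite[\S\S3.1--3.2]{Hat}. The proof occupies Sections \ref{sec:def} and \ref{sec:main}. Section \ref{sec:small} is an illustration, and Section \ref{sec:even} shows that the same two constructions also settle even dimensions.

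\section{Parametrised motion planning}\label{sec:def}

Let $k\ge2$ and $n,m\ge1$, and let $F(\R^k,m)$ be the space of $m$-tuples of distinct points of $\R^k$. We consider the Fadell--Neuwirth bundle
\[
p\colon E=F(\R^k,m+n)\to B=F(\R^k,m),\qquad p(o,z)=o,
\]
where $o=(o_1,\dots,o_m)$ lists the obstacles and $z=(z_1,\dots,z_n)$ the robots. An \emph{input} is an element $x=(o,z,z')$ of
\[
E\times_BE=\{(o,z,z')\mid (o,z)\in E,\ (o,z')\in E\}.
\]
It consists of
\[
N=2n+m
\]
labelled points of $\R^k$. An initial position $z_i$ may coincide with a final position $z'_j$.

\begin{definition}[{\cite[Definition 4.1]{CFW}}]
A \emph{motion rule} on $U\subset E\times_BE$ is a continuous map $U\times[0,1]\to(\R^k)^n$, $(x,t)\mapsto z(x,t)$, such that for every $x=(o,z,z')\in U$
\[
z(x,0)=z,\qquad z(x,1)=z',\qquad (o,z(x,t))\in E\ \text{ for all }t.
\]
The \emph{parametrised topological complexity} $\tc[p\colon E\to B]$ is the least $d$ such that $E\times_BE$ is covered by $d+1$ open sets carrying motion rules.
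\end{definition}

In the notation of \cite{CFW}, a motion rule is exactly a continuous section over $U$ of the endpoint map $\Pi\colon E^I_B\to E\times_BE$.

We use integral cohomology and fix a generator of $H^{k-1}(\R^k\smallsetminus\{0\})$. For a map $g\colon Y\to\R^k\smallsetminus\{0\}$, let $\omega(g)\in H^{k-1}(Y)$ be the pull-back of this generator. Multiplying $g$ by a positive number does not change $\omega(g)$. For $g'\colon Y\to\R^k$, the homotopy $g-tg'$ shows that
\begin{equation}\label{eq:leash}
\omega(g-g')=\omega(g)\quad\text{if }|g'|<|g|\text{ everywhere}.
\end{equation}
For $1\le i\le m$ and $1\le j\le n$ put
\[
\xi_{ij}=\omega(z_j-o_i)-\omega(z'_j-o_i)\ \in\ H^{k-1}(E\times_BE).
\]
The following is the usual cup product bound of Schwarz \cite{Sch}, in the form we need.

\begin{prop}\label{prop:cup}
If a product of $d\ge1$ of the classes $\xi_{ij}$, repetitions allowed, is nonzero, then $\tc[p\colon E\to B]\ge d$.
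\end{prop}

\begin{proof}
A motion rule on $U$ gives a homotopy $z_j(x,t)-o_i$ from $z_j-o_i$ to $z'_j-o_i$ through maps $U\to\R^k\smallsetminus\{0\}$. Thus every $\xi_{ij}$ vanishes on $U$. Suppose that $d$ open sets $U_1,\dots,U_d$ with motion rules cover $E\times_BE$. Then the $r$-th factor of the product lifts to $H^*(E\times_BE,U_r)$, so the product lifts to $H^*(E\times_BE,\,U_1\cup\dots\cup U_d)=0$, a contradiction.
\end{proof}

\section{One robot and two obstacles in 3-space}\label{sec:small}

Both ideas can be seen when $k=3$, $n=1$ and $m=2$, where the answer is $3$.

Let $\delta$ be the smallest of the distances $|o_1-o_2|$, $|z_1-o_i|$, $|z'_1-o_i|$. By Lemma \ref{lm:cycle} below, one of the four numbers $\eps=\delta/2,\delta/4,\delta/8,\delta/16$ is not a difference between the heights of two points of the input. The robot rises by $\eps$, after which no obstacle is level with it, and it can travel horizontally until it is far from both obstacles. There it crosses to the end of the similar escape route from $z'_1$, and follows that route backwards. This gives four rules.

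To see that three rules are not enough, restrict to the inputs
\[
(o_1,o_2,z_1,z'_1)=(-a_1,\,-2a_2,\,0,\,3c),\qquad (a_1,a_2,c)\in S^2\times S^2\times S^2,
\]
and let $\alpha_1,\alpha_2,\gamma$ be the generators coming from the three spheres. By \eqref{eq:leash}, the class $\xi_{i1}$ restricts to $\alpha_i-\gamma$. Hence $\xi_{11}^2\xi_{21}$ restricts to $-2\alpha_1\alpha_2\gamma\ne0$.

\section{Collision-free motion of many robots among many obstacles}\label{sec:main}

We now prove Theorem \ref{thm:intro}. The argument also covers a single obstacle.

\begin{theorem}\label{thm:main}
For odd $k\ge3$ and all $n,m\ge1$,
\[
\tc[p\colon F(\R^k,m+n)\to F(\R^k,m)]=2n+m-1.
\]
\end{theorem}

We begin with the upper bound, which holds for every $k\ge2$.

\begin{lemma}\label{lm:cycle}
Let $h_1,\dots,h_N$ be real numbers, and let $\ell_1,\dots,\ell_N$ be positive numbers, each larger than the sum of those following it. Then some $\ell_r$ is not of the form $|h_\lambda-h_\mu|$.
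\end{lemma}

\begin{proof}
Otherwise, for each $r$ join two indices $\lambda,\mu$ with $|h_\lambda-h_\mu|=\ell_r$ by an edge of length $\ell_r$. The resulting graph has $N$ vertices and $N$ edges, so it contains a cycle. The longest edge of the cycle is longer than all its other edges together, contrary to the triangle inequality.
\end{proof}

Fix orthonormal vectors $e,e'\in\R^k$, and call $h(P)=\langle P,e\rangle$ the \emph{height} of $P\in\R^k$. For an input $x=(o,z,z')$, let $\delta$ be the least distance between two points of $(o,z)$ or between two points of $(o,z')$. Let $D$ be the diameter of the set of all points of $x$, and put $\eps_r=\delta/(n+1)^r$. These are continuous positive functions of $x$. For $r=1,\dots,N$ define
\begin{equation}\label{eq:U}
U_r=\left\{x\in E\times_BE\ \middle|\
\begin{array}{l}
h(P)-h(Q)\ne q\eps_r\text{ for all points }P,Q\text{ of }x\\
\text{and all }q\in\{1,\dots,n\}
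\end{array}\right\}.
\end{equation}

\begin{prop}\label{prop:upper}
The sets $U_1,\dots,U_N$ form an open cover of $E\times_BE$, and each of them carries a motion rule. Hence $\tc[p\colon E\to B]\le N-1$.
\end{prop}

\begin{proof}
Each $U_r$ is open, being defined by the non-vanishing of finitely many continuous functions. If $x$ lay in none of these sets, then for every $r$ some difference of heights $\ell_r$ would satisfy $\eps_r\le\ell_r\le n\eps_r$. Since $n\eps_s=\eps_{s-1}-\eps_s$, we would have
\begin{equation}\label{eq:scales}
\sum_{s>r}\ell_s\ \le\ \sum_{s>r}(\eps_{s-1}-\eps_s)\ <\ \eps_r\ \le\ \ell_r,
\end{equation}
contradicting Lemma \ref{lm:cycle}.

For $y\in(\R^k)^n$ and $v\in\R^k$ write
\[
y[v]=(y_1+v,\ y_2+2v,\ \dots,\ y_n+nv).
\]
A collision in $(o,y[v])$ means that $jv=o_i-y_j$, or that $(j-i)v=y_i-y_j$ with $i<j$. In either case
\begin{equation}\label{eq:collision}
qv=P-Q
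\end{equation}
for some $q\in\{1,\dots,n\}$ and two differently labelled points $P,Q$ of $(o,y)$.

Given $x\in U_r$, put $v_1=\eps_re$ and $v_2=\eps_re+De'$. Move the robots along the polygonal path
\[
z\ \to\ z[v_1]\ \to\ z[v_2]\ \to\ z'[v_2]\ \to\ z'[v_1]\ \to\ z',
\]
spending time $1/5$ on each segment. The path depends continuously on $x$. Each of its points has the form $y[v]$, and \eqref{eq:collision} never holds:
\begin{enumerate}
\item On the first and fifth segments, $y$ is $z$ or $z'$ and $|v|\le\eps_r$. Thus $|qv|\le n\eps_r<\delta\le|P-Q|$.
\item On the second and fourth segments, $y$ is $z$ or $z'$ and $h(v)=\eps_r$. Thus $h(qv)=q\eps_r\ne h(P)-h(Q)$, because $x\in U_r$.
\item On the third segment, $y$ is a convex combination of $z$ and $z'$, and $v=v_2$. Then $P$ and $Q$ lie in the convex hull of the points of $x$, so $|P-Q|\le D<|qv|$.
\end{enumerate}
We have therefore constructed a motion rule on $U_r$.
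\end{proof}

Next we turn to the lower bound. Let $T$ be the product of $N-1$ copies of the unit sphere $S^{k-1}\subset\R^k$, with coordinates
\[
a_1,\dots,a_m,\qquad b_1,\dots,b_{n-1},\qquad c_1,\dots,c_n.
\]
The classes $\alpha_i=\omega(a_i)$, $\beta_j=\omega(b_j)$, $\gamma_j=\omega(c_j)$ have square zero, and the product of all $N-1$ of them generates the top cohomology group of $T$, which is infinite cyclic. Define $f\colon T\to E\times_BE$ by
\begin{equation}\label{eq:f}
\begin{aligned}
o_i&=-i\,a_i\quad(i\le m),&\qquad z_j&=(m+j)\,b_j\quad(j<n),\\
z_n&=0,&\qquad z'_j&=(m+j)\,c_j\quad(j\le n).
\end{aligned}
\end{equation}
This is an input, since the points of $(o,z)$ have distinct norms, and so do those of $(o,z')$.

On $T$ we have $z_n-o_i=i\,a_i$, so $\omega(z_n-o_i)=\alpha_i$. All other robot positions are farther from the origin than any obstacle. Hence \eqref{eq:leash} gives $\omega(z_j-o_i)=\beta_j$ for $j<n$, and $\omega(z'_j-o_i)=\gamma_j$ for $j\le n$. Therefore
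\begin{equation}\label{eq:pull}
f^*\xi_{in}=\alpha_i-\gamma_n,\qquad f^*\xi_{ij}=\beta_j-\gamma_j\quad(j<n).
\end{equation}

Consider the class
\[
\Xi=\xi_{1n}^2\cdot\prod_{i=2}^m\xi_{in}\cdot\prod_{j=1}^{n-1}\xi_{1j}^2,
\]
which has $2+(m-1)+2(n-1)=N-1$ factors. Up to sign and renumbering of the robots, it is the product used in \cite[\S9]{CFW}. As $k$ is odd, the classes $\alpha_i,\beta_j,\gamma_j$ have even degree and commute. By \eqref{eq:pull},
\begin{align*}
f^*\Xi&=(-2\alpha_1\gamma_n)\cdot\prod_{i=2}^m(\alpha_i-\gamma_n)\cdot\prod_{j=1}^{n-1}(-2\beta_j\gamma_j)\\
&=(-2)^n\,\alpha_1\cdots\alpha_m\,\beta_1\cdots\beta_{n-1}\,\gamma_1\cdots\gamma_n\ \ne\ 0,
\end{align*}
where the second equality uses $\gamma_n^2=0$. Thus $\Xi\ne0$, and Proposition \ref{prop:cup} gives $\tc[p\colon E\to B]\ge N-1$. Together with Proposition \ref{prop:upper}, this proves Theorem \ref{thm:main}. \qed

\section{The even-dimensional case}\label{sec:even}

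Small changes to the preceding argument recover the main theorem of \cite{CFW2} as well. The idea of measuring heights along the line through two obstacles is borrowed from \cite{FP2}.

\begin{theorem}
For even $k\ge2$, $n\ge1$ and $m\ge2$,
\[
\tc[p\colon F(\R^k,m+n)\to F(\R^k,m)]=2n+m-2.
\]
\end{theorem}

\begin{proof}
Identify $\R^k$ with $\C^{k/2}$, and take $e=(o_2-o_1)/|o_2-o_1|$ and $e'=\sqrt{-1}\,e$. These vectors are orthonormal and depend continuously on the input, so the sets \eqref{eq:U} are still open and carry motion rules. Now $\ell_0=|o_2-o_1|\ge\delta=\eps_0$ is always a difference of heights. If an input lay outside $U_1\cup\dots\cup U_{N-1}$, we would obtain $N$ differences of heights $\ell_0,\ell_1,\dots,\ell_{N-1}$ satisfying \eqref{eq:scales}, contrary to Lemma \ref{lm:cycle}. Hence $\tc[p\colon E\to B]\le N-2$.

For the opposite inequality put $\eta_j=\omega(z_j-z_n)-\omega(z'_j-z'_n)$ for $j<n$. A motion rule gives a nowhere zero homotopy $z_j(x,t)-z_n(x,t)$, so the proof of Proposition \ref{prop:cup} allows these classes as factors too. Restrict $f$ to the product of $N-2$ spheres on which $c_n$ is constant. There $\gamma_n=0$. Since $|z'_j|<|z'_n|$, formula \eqref{eq:leash} gives $\omega(z'_j-z'_n)=\omega(-z'_n)=0$, so $\eta_j$ pulls back to $\beta_j$. By \eqref{eq:pull}, the product $\prod_{i=1}^m\xi_{in}\cdot\prod_{j=1}^{n-1}\xi_{1j}\eta_j$ of $N-2$ factors pulls back to
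\[
\prod_{i=1}^m\alpha_i\cdot\prod_{j=1}^{n-1}(\beta_j-\gamma_j)\beta_j
=\pm\prod_{i=1}^m\alpha_i\cdot\prod_{j=1}^{n-1}\beta_j\gamma_j\ \ne\ 0.
\]
Hence $\tc[p\colon E\to B]\ge N-2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CFW} D.C. Cohen, M. Farber, S. Weinberger, \emph{Topology of parametrized motion planning algorithms}, SIAM J. Appl. Algebra Geom. \textbf{5} (2021), 229--249; arXiv:2009.06023.

\bibitem{CFW2} D.C. Cohen, M. Farber, S. Weinberger, \emph{Parametrized topological complexity of collision-free motion planning in the plane}, Ann. Math. Artif. Intell. \textbf{90} (2022), 999--1015; arXiv:2010.09809.

\bibitem{DPS} G.C. Dutta, A.K. Paul, S. Sau, \emph{Parametrized topological complexity for a multi-robot system with variable tasks}, arXiv:2510.09323.

\bibitem{Fa03} M. Farber, \emph{Topological complexity of motion planning}, Discrete Comput. Geom. \textbf{29} (2003), 211--221.

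\bibitem{Fa17} M. Farber, \emph{Configuration spaces and robot motion planning algorithms}, arXiv:1701.02083.

\bibitem{FP1} M. Farber, A.K. Paul, \emph{Sequential parametrized motion planning and its complexity}, Topology Appl. \textbf{321} (2022), Paper No. 108256; arXiv:2205.08453.

\bibitem{FP2} M. Farber, A.K. Paul, \emph{Sequential parametrized motion planning and its complexity, II}, arXiv:2212.01091.

\bibitem{FW} M. Farber, S. Weinberger, \emph{Parametrized motion planning and topological complexity}, arXiv:2202.05801.

\bibitem{Gr} M. Grant, \emph{Parametrised topological complexity of group epimorphisms}, arXiv:2106.02667.

\bibitem{Hat} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, Cambridge, 2002.

\bibitem{Sch} A.S. Schwarz, \emph{The genus of a fiber space}, Amer. Math. Soc. Transl. (2) \textbf{55} (1966), 49--140.

\bibitem{Sin} D. Sinha, \emph{The homology of the little disks operad}, arXiv:math/0610236.

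\end{thebibliography}

\end{document}
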